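\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\vep}{\varepsilon}
\newcommand{\lv}{\Lambda_\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\OO}{\mathcal O}
\newcommand{\fC}{\mathfrak C}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\defeq}{\stackrel{\rm def}{=}}
\newcommand{\EM}{\gamma_{\mathsf{EM}}}

\title{\bf Exponential moments of two-dimensional additive functionals by a positive supersolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

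\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Y.-T.~Chen's theorem on exponential moments of planar Brownian additive functionals whose occupation functions have zero integral. One Neumann series produces a positive supersolution and a scalar. The supersolution shows that the Feynman--Kac Green's function is finite, and the expansion of the scalar gives all three asymptotic regimes. The proof removes a sign condition from the theorem and identifies the threshold for the Laplace parameter. The same construction proves Chen's two asymptotic formulas for occupation functions with unit integral.

\medskip\noindent\emph{Keywords:} Brownian motion; additive functionals; Feynman--Kac formula; weak coupling; local times.

\smallskip\noindent\emph{Mathematics Subject Classification (2020):} 60J55, 60J65, 60H30.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

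Two classical limit theorems describe the additive functionals
\[
A_\varphi(t)\defeq\int_0^t\varphi(W_s)\,\dd s
\]
of a standard planar Brownian motion $W$. {\bf Throughout, the occupation function $\varphi$ is real, Borel, bounded, compactly supported and not almost everywhere zero. It may change sign.} Put
\begin{gather*}
\varphi_\vep(z)\defeq\vep^{-2}\varphi(z/\vep),\qquad N\defeq\log\vep^{-1},\qquad \lla\varphi\rra\defeq\int\varphi(z)\,\dd z,\\
\kappa(z)\defeq\frac1\pi\log\frac1{|z|},\qquad \mc E(\varphi)\defeq\varphi\cdot(\kappa\star\varphi).
\end{gather*}
Start $W$ at $\vep z$ and let $\vep\to0$. If $\lla\varphi\rra=1$, the {\bf Kallianpur--Robbins law} \cite{KR} says that $\pi N^{-1}A_{\varphi_\vep}(t)$ converges in distribution to a standard exponential variable. If $\lla\varphi\rra=0$, the logarithmic energy $\lla\mc E(\varphi)\rra$ is strictly positive \cite[Lemma~I.1.8]{ST}. In this case, the {\bf Kasahara--Kotani law} \cite{KK} says that $\pi^{1/2}(\lla\mc E(\varphi)\rra N)^{-1/2}A_{\varphi_\vep}(t)$ has the limiting density $\frac12\e^{-|x|}$.

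The moment generating functions of both limits blow up at $1$. Chen \cite{Chen} determined the behaviour of the exponential moments at this threshold, in terms of the Green's functions
\[
G^f_q\{g\}(z)\defeq\int_0^\infty\e^{-qt}\,\E_z\big[\e^{A_f(t)}g(W_t)\big]\,\dd t,\qquad G_q\defeq G_q^0 .
\]
For unit integrals, the critical limit is the resolvent of a point interaction; see \cite[Chapter~I.5]{AGHH} and \cite{ChenDBG}. For zero integrals, Chen found three regimes with different growth rates. The proof in \cite[Section~3]{Chen} derives the limits from asymptotic recursions, assuming that the Green's function is finite. Finiteness is the main difficulty, since it depends on cancellation in $\varphi$. It is obtained there from geometric bounds for a recursive inequality of order five satisfied by the increments of a Picard iteration.

Our purpose is to prove these results without the recursions. The results are as follows.
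\begin{itemize}
\item For $\lla\varphi\rra=0$, Theorem~\ref{thm:zero} contains \cite[Theorem~2.6]{Chen}. It drops the sign condition imposed there in the two regimes at the threshold, and it replaces ``large $q$'' by an explicit range.
\item For $\lla\varphi\rra=1$, Theorems~\ref{thm:local} and~\ref{thm:point} give the asymptotic formulas of \cite[Theorems~2.11 and~2.12]{Chen}. Their proofs use no excursion theory.
\end{itemize}

The two ingredients are classical. The first is Simon's splitting of the planar resolvent kernel into a large constant and a remainder \cite{Simon}. Up to normalization, our scalar $D$ is the function whose zero locates the weakly coupled eigenvalue in that work, which also covers potentials of zero mean. See \cite[Section~3]{BSW} for a recent account. The same splitting underlies \cite[Chapter~I.5]{AGHH} and the first-order expansion in \cite[Lemma~2.1]{Chen}. The second ingredient is the principle that a positive supersolution bounds a Feynman--Kac functional; see \cite{CZ,Zhao}. What we add is their combination in this problem. In the supremum norm, the Neumann series that defines $D$ is close to $1$, so it is positive whatever the sign of $\varphi$. It is a strict supersolution exactly when $D>0$. Hence the computation that identifies the limits also proves finiteness.

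\medskip\noindent{\bf Remainder of this paper.} The statements are in Section~\ref{sec:main}. Section~\ref{sec:zero} contains the proof for zero integrals, and Section~\ref{sec:unit} treats unit integrals.

\medskip\noindent{\bf Frequently used notation.} We identify $\R^2$ with $\mathbb C$. Terminal conditions $g$ are bounded, Borel and nonnegative. Constants $C$ and those in $\OO(\cdot)$ may depend on all fixed data, but not on $\vep$. With $\EM$ the Euler--Mascheroni constant, we set
\[
\nu\defeq q\vep^2,\qquad c_q\defeq\tfrac12\log(2/q)-\EM,\qquad \alpha\defeq\frac{N+c_q}{\pi},\qquad \mc K_f\{h\}\defeq\kappa\star(fh).
\]

\section{Statement of main theorems}\label{sec:main}

\subsection{Occupation functions with zero integrals}

\subsubsection{Reduction to a scalar}\label{sec:reduction}

Fix $q>0$ and a closed disc $\BB$ centred at the origin. Write $\|\cdot\|$ for the supremum norm on the bounded Borel functions on $\BB$, and also for the associated operator norm. Let $f$ be a real Borel function, depending on $\vep$, such that
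\[
f=0\ \text{ off }\BB,\qquad \delta\defeq\|f\|\xrightarrow[\vep\to0]{}0.
\]

The operator $G_\nu$ is convolution with $G_\nu(z)=\pi^{-1}K_0(\sqrt{2\nu}\,|z|)$, and the Macdonald function satisfies $K_0(x)=\log(2/x)-\EM+\OO(x^2\log x^{-1})$ as $x\searrow0$ \cite[(5.10.25), (5.7.11)]{Lebedev}. Therefore
\begin{equation}\label{kernel}
G_\nu(z-z')=\alpha+\kappa(z-z')+\OO(\vep)\quad\text{uniformly in distinct }z,z'\in\BB .
\end{equation}
We remove the constant $\alpha$ by setting
\[
\mc S\{h\}\defeq G_\nu\{fh\}-\alpha\lla fh\rra\quad\text{on }\BB .
\]
Since $\kappa$ is locally integrable, $\|\mc K_f\|=\OO(\delta)$. By \eqref{kernel}, $\|\mc S-\mc K_f\|=\OO(\vep\delta)$. So $\|\mc S\|=\OO(\delta)$, and for small $\vep$ we can define
\begin{equation}\label{def:uD}
u\defeq(I-\mc S)^{-1}\{\one\}=\sum_{j\ge0}\mc S^j\{\one\}=1+\OO(\delta),\qquad D\defeq1-\alpha\lla fu\rra .
\end{equation}
Truncating the series and replacing $\mc S$ by $\mc K_f$ gives, for each fixed $n$,
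\begin{equation}\label{D:series}
D=1-\alpha\sum_{j=0}^n\lla f\,\mc K_f^j\{\one\}\rra+\OO(N\delta^{n+2}+N\vep).
\end{equation}
This number determines both the finiteness and the size of the Green's function.

\begin{prop}\label{prop:key}
Set $F(z)\defeq G_q^{f_\vep}\{g\}(\vep z)$, where $f_\vep(z)=\vep^{-2}f(z/\vep)$. The following holds for all small $\vep$.

\smallskip\noindent{\rm(1$^\circ$)} If $D>0$, then $F$ is bounded on $\R^2$, and
\begin{alignat}{2}
F(z)&=G_q\{g\}(\vep z)+G_\nu\{fF\}(z)&\quad&\text{for all }z\in\R^2,\label{duhamel}\\
D\,F(z)&=G_q\{g\}(0)+\OO(\delta+N\vep)&&\text{uniformly in }z\in\BB.\label{key}
\end{alignat}
{\rm(2$^\circ$)} If $D\le0$ and $g\equiv1$, then $F=\infty$ on $\BB$.
\end{prop}

\subsubsection{Main theorem for zero integrals}

Let $\lla\varphi\rra=0$. For $j\ge1$, put
\[
m_j\defeq\lla\varphi\,\mc K_\varphi^j\{\one\}\rra=\lla\mc E(\varphi)\,\mc K_\varphi^{j-1}\{\one\}\rra,
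\]
where the equality holds because $\kappa$ is even. In particular, $m_1=\lla\mc E(\varphi)\rra>0$. The constants of \cite[Proposition~2.5]{Chen} are
\[
\fC(\varphi)\defeq\frac{\pi^{1/2}m_2}{m_1^{3/2}},\qquad
\fC_{\lambda'}\defeq-\lambda'-\fC(\varphi),\qquad
\fC_{\lambda,q}\defeq-\lambda-c_q+\frac32\fC(\varphi)^2-\frac{\pi m_3}{m_1^2}.
\]

\begin{thm}\label{thm:zero}
Let $\lla\varphi\rra=0$. Fix $\mu,q>0$ and $\lambda',\lambda\in\R$, and set
\[
\lv\defeq\frac{\pi}{m_1}\Big(\frac{\mu}{N}+\frac{\lambda'}{N^{3/2}}+\frac{\lambda}{N^2}\Big),\qquad
F(z)\defeq G_q^{\lv^{1/2}\varphi_\vep}\{g\}(\vep z).
\]
{\rm(1$^\circ$)} As $\vep\to0$, uniformly for $z$ in compact subsets of $\R^2$,
\begin{subequations}\label{limits}
\begin{alignat}{2}
F(z)&\longrightarrow\frac{G_q\{g\}(0)}{1-\mu}&\qquad&\text{if }\mu<1,\\
\frac{F(z)}{N^{1/2}}&\longrightarrow\frac{G_q\{g\}(0)}{\fC_{\lambda'}}&&\text{if }\mu=1,\ \fC_{\lambda'}>0,\\
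\frac{F(z)}{N}&\longrightarrow\frac{G_q\{g\}(0)}{\fC_{\lambda,q}}&&\text{if }\mu=1,\ \fC_{\lambda'}=0,\ \fC_{\lambda,q}>0.
\end{alignat}
\end{subequations}
{\rm(2$^\circ$)} If the first nonzero entry of $(1-\mu,\fC_{\lambda'},\fC_{\lambda,q})$ is negative and $g\equiv1$, then on any given compact set, $F=\infty$ for all small $\vep$.
\end{thm}

Since $\fC_{\lambda,q}$ equals $\frac12\log q$ plus a constant, it is positive for all large $q$. Thus (1$^\circ$) contains \cite[Theorem~2.6]{Chen}, which takes $q$ large in every regime and also assumes $m_2\ge0$ when $\mu=1$.

\subsection{Occupation functions with unit integrals}\label{sec:unitstatements}

Now let $\lla\varphi\rra=1$. For fixed $\mu>0$ and $\lambda\in\R$, the coupling constant is
\[
\lv\defeq\frac{\mu\pi}{N}+\frac{\lambda\pi}{N^2}.
\]
Write $\overline h(z)$ for the average of $h$ over the centred circle through $z$. The radial occupation function introduced in \cite{Chen} is
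\[
\psi\defeq\overline\varphi+\lv\,\overline{\mc E(\widehat\varphi)},\qquad\text{where }\widehat\varphi\defeq\varphi-\overline\varphi .
\]
Note that $\psi$ depends on $\vep$. Let $L^b$ be the semimartingale local time of the Bessel process $|W|$ at $b>0$, and let $\tau^b_\ell\defeq\inf\{t\ge0;L^b_t>\ell\}$. With $\log^-x\defeq-\log(x\wedge1)$, put
\[
\mathfrak A(b)\defeq(\mu^2-\mu)\int\Big(\log^-\frac b{|z|}+\log|b-z|\Big)\overline\varphi(z)\,\dd z+\mu c_q+\lambda+\mu^2\pi\lla\mc E(\varphi)\rra .
\]
This is the constant $A_{\mu,\lambda,q}(b,b)$ of \cite{Chen}.

\begin{thm}\label{thm:local}
Let $\lla\varphi\rra=1$, and fix $a,b,q,\mu>0$ and $\lambda\in\R$. For all small $\vep$ and all $\ell\ge0$,
\[
\E_a\big[\e^{-q\vep^2\tau^b_\ell+\lv A_\psi(\tau^b_\ell)}\big]
=\big[1+\OO(N^{-1})\big]\exp\bigg\{-\frac\ell b\cdot\frac{1-\mu-\mathfrak A(b)/N+\OO(N^{-2})}{2(N+c_q-\log b)}\bigg\},
\]
where the error terms do not depend on $\ell$.
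\end{thm}

\begin{thm}\label{thm:point}
Let $\lla\varphi\rra=1$ and $\mu=1$, and define $\beta$ by
\[
\tfrac12\log\beta=\pi\lla\mc E(\varphi)\rra+\tfrac12\log2+\lambda-\EM .
\]
For either choice $f=\lv\psi$ or $f=\lv\varphi$, and for all $q>\beta$ and $z\ne0$,
\[
\lim_{\vep\to0}G_q^{f_\vep}\{g\}(z)=G_q\{g\}(z)+\frac{2\pi}{\log(q/\beta)}\,G_q(z)\,G_q\{g\}(0).
\]
\end{thm}

\begin{rmk}
(1$^\circ$) Theorem~\ref{thm:local} contains \cite[Theorem~2.11 (2$^\circ$)]{Chen}. The first part of that theorem checks that $|W|$ meets the hypotheses of an auxiliary excursion formula, \cite[Theorem~2.9]{Chen}. We neither use nor reprove that formula.

\smallskip\noindent(2$^\circ$) For $f=\lv\psi$, Theorem~\ref{thm:point} is \cite[Theorem~2.12]{Chen}, without the requirements that $\varphi$ be continuous and nonnegative and that $q$ be large. The statement there prints $\lla\varphi\rra=1/2$. We read this as a misprint, since its heading and its proof use $\lla\varphi\rra=1$.
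\end{rmk}

\section{A positive supersolution}\label{sec:zero}

\subsection{Finiteness and size of the Green's function}

The heat kernel $P_t$ satisfies $\|\nabla P_t\|_{L^1}\le Ct^{-1/2}$. Integrating against $\e^{-qt}$ shows that, for each $q>0$, the operator $G_q$ maps bounded functions to bounded Lipschitz functions.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By Brownian scaling,
\begin{equation}\label{scaling}
F=G_\nu^f\{\vep^2g(\vep\,\cdot)\},\qquad h\defeq G_q\{g\}(\vep\,\cdot)=G_\nu\{\vep^2g(\vep\,\cdot)\}.
\end{equation}
Take $\vep$ so small that $\|\mc S\|\le1/2$ and $u\ge1/2$ on $\BB$.

\medskip\noindent{\bf Step 1.} We first settle finiteness. The equation $u=\one+\mc S\{u\}$ says that
\begin{equation}\label{super}
u=D+G_\nu\{fu\}=G_\nu\{\nu D+fu\}
\end{equation}
on $\BB$. We use this formula to extend $u$ to a bounded continuous function on $\R^2$. Thus $(\nu-\frac12\Delta-f)u=\nu D$. By the Markov property,
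\[
Y_t\defeq\e^{-\nu t}u(W_t)+\int_0^t\e^{-\nu s}(\nu D+fu)(W_s)\,\dd s
\]
is the conditional expectation of $\int_0^\infty\e^{-\nu s}(\nu D+fu)(W_s)\,\dd s$ given the path up to time $t$. So $Y$ is a bounded continuous martingale. The product rule gives
\[
\dd\big[\e^{A_f(t)-\nu t}u(W_t)\big]=\e^{A_f(t)}\,\dd Y_t-\nu D\,\e^{A_f(t)-\nu t}\,\dd t .
\]
Since $|A_f(t)|\le\delta t$, the stochastic integral has mean zero. Hence, for all $z\in\R^2$ and $t\ge0$,
\begin{equation}\label{FK}
u(z)=\E_z\big[\e^{A_f(t)-\nu t}u(W_t)\big]+\nu D\int_0^t\E_z\big[\e^{A_f(s)-\nu s}\big]\,\dd s .
\end{equation}

If $D\le0$ and $z\in\BB$, then \eqref{FK} gives $\E_z[\e^{A_f(t)-\nu t}]\ge1/(2\sup|u|)$ for all $t$. Integrating in $t$ proves (2$^\circ$).

From now on, let $D>0$. Let $T$ be the entrance time of $W$ into $\BB$, which is finite by recurrence. Since $f$ vanishes off $\BB$, the strong Markov property applied to $u-D=G_\nu\{fu\}$ gives
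\[
u(z)-D=\E_z\big[\e^{-\nu T}\big(u(W_T)-D\big)\big]\ge-D .
\]
So $u\ge0$ on all of $\R^2$. We may therefore drop the first term on the right of \eqref{FK} and let $t\to\infty$, obtaining
\[
G_\nu^f\{\one\}\le\frac{u}{\nu D}.
\]
By \eqref{scaling}, $F$ is bounded.

\medskip\noindent{\bf Step 2.} We now solve for $F$. Insert
\[
\e^{A_f(t)}=1+\int_0^tf(W_s)\,\e^{A_f(t)-A_f(s)}\,\dd s
\]
into the first formula in \eqref{scaling}, and use the Markov property at time $s$. This gives $F=h+G_\nu\{fF\}$, which is \eqref{duhamel}. Fubini's theorem applies because $G_\nu\{|f|F\}<\infty$ by Step~1.

On $\BB$, this equation reads
\[
(I-\mc S)\{F\}=c+\big(h-h(0)\big),\qquad c\defeq h(0)+\alpha\lla fF\rra .
\]
Since $G_q\{g\}$ is Lipschitz, $\|h-h(0)\|=\OO(\vep)$. Applying $(I-\mc S)^{-1}$ gives $F=cu+r$ with $\|r\|=\OO(\vep)$. Substitute this into the definition of $c$ and use $\alpha\lla fu\rra=1-D$. The result is
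\[
cD=h(0)+\alpha\lla fr\rra=G_q\{g\}(0)+\OO(N\vep).
\]
Finally, $DF=cDu+Dr$, where $u=1+\OO(\delta)$ and $D=\OO(N)$. This proves \eqref{key}.
\end{proof}

\subsection{Expansion of the scalar}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Choose $\BB$ to contain the support of $\varphi$ and the given compact set. Take $f=\lv^{1/2}\varphi$, so that $\delta=\OO(N^{-1/2})$. We use \eqref{D:series} with $n=3$. The term $j=0$ vanishes because $\lla\varphi\rra=0$. Writing
\[
x\defeq m_1\lv N/\pi=\mu+\lambda'N^{-1/2}+\lambda N^{-1},
\]
we get
\begin{align*}
1-D&=\alpha\big(m_1\lv+m_2\lv^{3/2}+m_3\lv^2\big)+\OO(N^{-3/2})\\
&=\Big(1+\frac{c_q}N\Big)\Big(x+\frac{\fC(\varphi)\,x^{3/2}}{N^{1/2}}+\frac{\pi m_3\,x^2}{m_1^2\,N}\Big)+\OO(N^{-3/2}).
\end{align*}
Hence $D\to1-\mu$. If $\mu=1$, then $x^{3/2}=1+\frac32\lambda'N^{-1/2}+\OO(N^{-1})$, and so
\[
D=\frac{\fC_{\lambda'}}{N^{1/2}}-\frac1N\Big(\lambda+c_q+\frac32\lambda'\,\fC(\varphi)+\frac{\pi m_3}{m_1^2}\Big)+\OO(N^{-3/2}).
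\]
Thus $N^{1/2}D\to\fC_{\lambda'}$. If also $\fC_{\lambda'}=0$, then $\lambda'=-\fC(\varphi)$, and so $ND\to\fC_{\lambda,q}$.

In each case of (1$^\circ$), it follows that $D>0$ for small $\vep$, and \eqref{key} gives \eqref{limits}. In the cases of (2$^\circ$), $D<0$ for small $\vep$, and Proposition~\ref{prop:key} (2$^\circ$) applies.
\end{proof}

\section{Asymptotics for unit integrals}\label{sec:unit}

We work in the setting of Section~\ref{sec:unitstatements}, with $\BB$ containing the support of $\varphi$. Let $f=\lv\varphi$ or $f=\lv\psi$, so that $\delta=\OO(N^{-1})$.

The function $\kappa\star\overline\varphi$ is radial, and $\widehat\varphi$ has mean zero on every centred circle. So the cross terms in the energy vanish:
\[
\lla\mc E(\varphi)\rra=\lla\mc E(\overline\varphi)\rra+\lla\mc E(\widehat\varphi)\rra .
\]
Also, $\lla\psi\rra=1+\lv\lla\mc E(\widehat\varphi)\rra$ and $\lla\mc E(\psi)\rra=\lla\mc E(\overline\varphi)\rra+\OO(N^{-1})$. For both choices of $f$, therefore,
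\[
\lla f\rra+\lla f\,\mc K_f\{\one\}\rra=\lv+\lv^2\lla\mc E(\varphi)\rra+\OO(N^{-3}).
\]
By \eqref{D:series} with $n=1$,
\begin{equation}\label{D:unit}
D=1-\mu-\frac{\mu c_q+\lambda+\mu^2\pi\lla\mc E(\varphi)\rra}{N}+\OO(N^{-2}).
\end{equation}

\subsection{The Green's functions at criticality}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
For $\mu=1$, \eqref{D:unit} gives $ND\to\frac12\log(q/\beta)>0$. By \eqref{key},
\[
\lv F\longrightarrow\frac{2\pi}{\log(q/\beta)}\,G_q\{g\}(0)\quad\text{uniformly on }\BB .
\]
Evaluate \eqref{duhamel} at $z/\vep$ and use $G_\nu(y)=G_q(\vep y)$:
\[
G_q^{f_\vep}\{g\}(z)=G_q\{g\}(z)+\int_\BB G_q(z-\vep z')\,\frac{f(z')}{\lv}\,\lv F(z')\,\dd z' .
\]
Since $z\ne0$, we have $G_q(z-\vep z')\to G_q(z)$ uniformly on $\BB$. Moreover, $f/\lv$ converges uniformly to $\varphi$ or $\overline\varphi$, and both have integral $1$. The theorem follows.
\end{proof}

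\subsection{Time-changed functionals}

We use the following standard properties of local times \cite[Chapters~VI and~X]{RY}. The process $L^b$ is a continuous additive functional that increases only when $|W|=b$, and $L^b_\infty=\infty$ by recurrence. By the occupation times formula, its potential is the bounded continuous function
\begin{equation}\label{potential}
\E_z\Big[\int_0^\infty\e^{-\nu t}\,\dd L^b_t\Big]=2\pi b\,k(z),\qquad
k(z)\defeq\frac1{2\pi}\int_{-\pi}^\pi G_\nu(z-b\e^{\mathrm i\vartheta})\,\dd\vartheta .
\end{equation}
The proof below modifies $u$ so that the source $\nu D$ in \eqref{super} is replaced by a source on the circle $|z|=b$. We then stop the resulting martingale at the inverse local time, a classical device for one-dimensional diffusions; compare \cite{JPY}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $f=\lv\psi$, and enlarge $\BB$ so that its radius exceeds $a$ and $b$. Since $f$ is radial, $\mc S$ preserves radial functions.

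\medskip\noindent{\bf Step 1.} We construct the modified function. The average of $\log|z-\cdot|$ over the centred circle of radius $b$ is $\log(|z|\vee b)$. By \eqref{kernel},
\begin{equation}\label{k:exp}
k(z)=\alpha-\pi^{-1}\log(|z|\vee b)+\OO(\vep)\quad\text{on }\BB .
\end{equation}
Define
\begin{gather*}
w\defeq(I-\mc S)^{-1}\{k-\alpha\}=-\pi^{-1}\log(|\cdot|\vee b)+\OO(N^{-1}),\\
\eta\defeq\frac{D}{\alpha(1+\lla fw\rra)}=\frac{\pi(1-\mu)}N+\OO(N^{-2}).
\end{gather*}
The equation for $w$ reads $w=G_\nu\{fw\}+k-\alpha(1+\lla fw\rra)$. When $\eta$ times this equation is added to $u=G_\nu\{fu\}+D$, the constants cancel. Hence, with
\[
p\defeq u(b)+\eta w(b),\qquad v\defeq\frac{u+\eta w}{p},\qquad\theta\defeq\frac{\eta}{2\pi b\,p},
\]
we have
\begin{equation}\label{v:eq}
v=G_\nu\{fv\}+2\pi b\,\theta k .
\end{equation}
The function $v$ is radial, $v(b)=1$, and $v=1+\OO(N^{-1})$ on $\BB$. In particular, $1/2\le v\le2$ on $\BB$ for small $\vep$. Extend $v$ to $\R^2$ by \eqref{v:eq}. By \eqref{potential} and the strong Markov property at the entrance time $T$ into $\BB$,
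\begin{equation}\label{v:out}
v(z)=\E_z\big[\e^{-\nu T}v(W_T)\big]\in(0,2],\qquad z\in\R^2 .
\end{equation}

\medskip\noindent{\bf Step 2.} Write $\tau=\tau^b_\ell$. We show that
\begin{equation}\label{exact}
\E_a\big[\e^{A_f(\tau)-\nu\tau}\big]=v(a)\,\e^{-\theta\ell}.
\end{equation}
By \eqref{potential}, \eqref{v:eq} and the Markov property,
\[
Y_t\defeq\e^{-\nu t}v(W_t)+\int_0^t\e^{-\nu s}\big[(fv)(W_s)\,\dd s+\theta\,\dd L^b_s\big]
\]
is a continuous martingale. Set $Z_t\defeq\e^{A_f(t)+\theta L^b_t-\nu t}v(W_t)$. Since $v(W_t)=1$ on the support of $\dd L^b_t$, the product rule gives $\dd Z_t=\e^{A_f(t)+\theta L^b_t}\,\dd Y_t$. Also, $0\le Z_{t\wedge\tau}\le2\e^{\delta t+|\theta|\ell}$. So the stopped process is a martingale, and
\begin{equation}\label{stopped}
v(a)=\e^{\theta\ell}\,\E_a\big[\e^{A_f(\tau)-\nu\tau};\tau\le t\big]+\E_a[Z_t;t<\tau].
\end{equation}
To remove the last term, let $v',\theta',Z'$ be the same objects with $q/2$ in place of $q$. By \eqref{v:out} and the bounds on $\BB$, we have $v\le4v'$ everywhere. Therefore
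\[
\E_a[Z_t;t<\tau]\le4\e^{|\theta-\theta'|\ell-\nu t/2}\,\E_a[Z'_t;t<\tau]\le4\e^{|\theta-\theta'|\ell-\nu t/2}\,v'(a),
\]
where the second inequality uses \eqref{stopped} for $q/2$. Letting $t\to\infty$ in \eqref{stopped} proves \eqref{exact}.

\medskip\noindent{\bf Step 3.} It remains to expand $\theta$. Put
\[
J\defeq\int\log(|z|\vee b)\,\overline\varphi(z)\,\dd z=\int\log|b-z|\,\overline\varphi(z)\,\dd z .
\]
We have $f=\mu\pi\overline\varphi/N+\OO(N^{-2})$ and $u=1+\kappa\star f+\OO(N^{-2})$ on $\BB$. Together with the expansions in Step~1, these give the following, each up to $\OO(N^{-2})$:
\[
\frac{k(b)}\alpha=1-\frac{\log b}N,\qquad1+\lla fw\rra=1-\frac{\mu J}N,\qquad p=1-\frac{\mu J+(1-\mu)\log b}N .
\]
Consequently,
\[
2\pi b\,k(b)\,\theta=\frac{D\,k(b)}{\alpha(1+\lla fw\rra)\,p}=D\Big(1+\frac{\mu(2J-\log b)}N+\OO(N^{-2})\Big).
\]
Since $\log^-(b/|z|)=\log(|z|\vee b)-\log b$, the integral in the definition of $\mathfrak A(b)$ equals $2J-\log b$. So by \eqref{D:unit}, the last display equals $1-\mu-\mathfrak A(b)/N+\OO(N^{-2})$. Finally, $2\pi k(b)=2(N+c_q-\log b)+\OO(\vep)$ by \eqref{k:exp}, and $v(a)=1+\OO(N^{-1})$. Substituting into \eqref{exact} completes the proof.
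\end{proof}

\section{AI disclosure}
This paper, including its proofs, was written by an AI system.

\end{document}
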